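\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\newcommand{\A}{\mathscr{A}}
\newcommand{\bL}{\bm\Lambda}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{A short proof of the {\L}ojasiewicz--Simon inequalities
near bubbling configurations on bounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Xiong and Zhou proved projection estimates and
{\L}ojasiewicz--Simon inequalities for the Yamabe functional of a
bounded domain near a sum of bubbles and a possibly degenerate regular
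solution. We give a short proof of these results, in every dimension
$n\ge3$. The bubble interactions are handled by a convexity inequality,
and no asymptotic expansion or coercivity estimate is needed. The
regimes with and without a regular component are treated together. The
proof also allows the residual to be measured in $H^{-1}$.
\end{abstract}

\section{Introduction}

Near a critical point $x_0$, a real analytic function $f$ of finitely
many variables satisfies
\be\label{eq:Loj}
 |f(x)-f(x_0)|\le C|\nabla f(x)|^{1+\gamma}
\ee
for some $\gamma\in(0,1)$. This theorem of {\L}ojasiewicz \cite{L} was
carried over to elliptic functionals by Simon \cite{Simon}. Versions that
survive a loss of compactness appear in the work of Brendle \cite{Br} on
the Yamabe flow and of Jin--Xiong \cite{JX} on critical fast diffusion.
Jin--Xiong--Zhou \cite{JXZ} recently obtained such inequalities for the
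Dirichlet Yamabe functional, together with estimates for the parameters
of the nearest bubbling configuration. This note gives a simpler proof of
their theorems.

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded smooth domain and let
$d(x)=\operatorname{dist}(x,\partial\Omega)$. We write $\|\cdot\|_q$ for
the norm of $L^q(\Omega)$, and
\[
 p=\frac{n+2}{n-2},\qquad \|f\|=\|\nabla f\|_2,\qquad
 Y_\Omega(f)=\frac{\|f\|^2}{\|f\|_{p+1}^2}.
\]
The bubbles
\[
 U_{a,\lambda}(x)=[n(n-2)]^{\frac{n-2}4}
 \Big(\frac{\lambda}{1+\lambda^2|x-a|^2}\Big)^{\frac{n-2}2}
\]
solve $-\Delta U=U^p$ in $\R^n$, and
$\int_{\R^n}U_{a,\lambda}^{p+1}=S_n^{n/2}$, where $S_n$ is the Sobolev
constant. Their projections $PU_{a,\lambda}\in H^1_0(\Omega)$ are defined
by $-\Delta PU_{a,\lambda}=U_{a,\lambda}^p$.

Fix $\delta>0$, an integer $\ell\ge0$, and a nonnegative solution
$u_\infty\in H^1_0(\Omega)$ of $-\Delta u_\infty=u_\infty^p$. If
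$u_\infty\equiv0$, we require $\ell\ge1$ and put $Y_\Omega(u_\infty)=0$.
The limiting level is
\[
 r_\infty=\big(Y_\Omega(u_\infty)^{\frac n2}+\ell S_n^{\frac n2}\big)^{\frac2n}.
\]
We call $u\in H^1_0(\Omega)$ \emph{normalized} if $u\ge0$ and
$\int_\Omega u^{p+1}=r_\infty^{n/2}$, and we measure its residual by
\[
 g=g(u)=\|\Delta u+u^p\|_{H^{-1}(\Omega)}.
\]
The functions in \cite{JXZ} are ours multiplied by
$r_\infty^{-(n-2)/4}$, which affects the estimates only through fixed
constants. The residual $\mathfrak G(u)$ used there is the
$L^{2n/(n+2)}$ norm, so $g\le C\mathfrak G(u)$.

Suppose that a normalized $u$ is close in $H^1_0(\Omega)$ to
$u_\infty+\sum_{i=1}^\ell PU_{a_i,\lambda_i}$, where $d(a_i)\ge\delta$,
and that the quantities
\[
 \tau=\sum_{i=1}^\ell\lambda_i^{\frac{2-n}2},\qquad
 \bL=\sum_{1\le i\ne j\le\ell}\Lambda_{i,j},\qquad
 \Lambda_{i,j}=\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}
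 +\lambda_i\lambda_j|a_i-a_j|^2\Big)^{\frac{2-n}2}
\]
are small. With the parameters chosen as in Section~\ref{sec:3}, we prove
that
\begin{alignat}{2}
 -C(g^2+\tau^2+\bL)&\le Y_\Omega(u)-r_\infty\le C(g^2+\tau^2)
 &\qquad&\text{if }u_\infty\equiv0,\label{eq:gap0}\\
 -C(g^{1+\gamma}+\tau+\bL)&\le Y_\Omega(u)-r_\infty\le Cg^{1+\gamma}
 &&\text{if }u_\infty>0.\label{eq:gap1}
\end{alignat}
The estimates for the amplitudes, the remainder and the regular
parameters are in Theorem~\ref{thm:main}. Together with
Theorems~\ref{thm:gap0} and~\ref{thm:gap1}, it contains Theorems 4.1, 5.1
and 5.3 of \cite{JXZ}. The lower bound in \eqref{eq:gap1} and
Theorem~\ref{thm:main}(iii) are somewhat sharper than the originals, and
we need no pointwise bound on $u^{-p}\Delta u$.

Closely related estimates arise in the quantitative theory of Struwe's
decomposition \cite{St}; see Ciraolo--Figalli--Maggi \cite{CFM},
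Figalli--Glaudo \cite{FG} and Deng--Sun--Wei \cite{DSW}. Chen--Kim
\cite{CK} and Chen--Kim--Wei \cite{CKW} allow a nondegenerate regular
component. Malchiodi--Rupflin--Sharp \cite{MRS} prove {\L}ojasiewicz
inequalities near simple bubble trees.

We keep the surfaces and the weighted projection of \cite{JXZ}, which go
back to Bahri \cite{Ba}, Brendle \cite{Br} and Mayer \cite{Ma}. The
argument becomes shorter in four places.
\begin{enumerate}
\item We compare $u$ with the sum in which all amplitudes equal one, and
we bound the regular component by a bubble of scale one. A tangent line
inequality then gives the sign of all the interactions at once. This
replaces the expansions in Propositions 2.5 and 3.6 of \cite{JXZ}.
Algebraic inequalities were used for this purpose by Bahri--Coron
\cite{BC}.
\item One blow-up argument bounds the remainder and the amplitudes
together. That blow-up analysis can replace coercivity was pointed out in
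\cite{CKW}.
\item In the sharp amplitude estimate we keep the weight $u^{p-1}$, so
that the term linear in the remainder vanishes exactly. This removes the
case analysis in \cite[Section 4]{JXZ}.
\item One invertible operator both constructs the regular surface and
controls the gradient on it. The idea of using a subcritical norm and
cutting out the cores of the bubbles is Brendle's \cite{Br}, adapted to
domains in \cite{JX}. A single exponent turns out to suffice.
\end{enumerate}
Apart from textbook material, we quote only \eqref{eq:Loj} and the two
standard facts (F1) and (F2) on Euclidean bubbles in
Section~\ref{sec:bubbles}. No lemma of \cite{JXZ}, \cite{JX} or
\cite{Br} is assumed.

Section~\ref{sec:2} builds the surfaces and estimates the energy of a
sum. Section~\ref{sec:3} chooses the parameters and proves two linear
estimates. The main theorem is in Section~\ref{sec:4}, and the energy
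gaps are deduced in Section~\ref{sec:5}.

\section{The finite-dimensional surfaces}\label{sec:2}

Integrals are over $\Omega$ unless indicated otherwise, and functions in
$H_0^1(\Omega)$ are extended by zero. The constants in $\lesssim$ and
$\approx$ depend only on the fixed data. We work with
\[
 I(f)=\frac12\|f\|^2-\frac1{p+1}\int|f|^{p+1},\qquad
 I'(f)=-\Delta f-|f|^{p-1}f .
\]
Since $\frac12-\frac1{p+1}=\frac1n$,
\be\label{eq:Nehari}
 I(f)=\frac12I'(f)f+\frac1n\int|f|^{p+1}.
\ee
In particular $nI(u_\infty)=Y_\Omega(u_\infty)^{n/2}$. A normalized $u$
has $\|u\|^2=r_\infty^{(n-2)/2}Y_\Omega(u)$, and therefore
\be\label{eq:YI}
 Y_\Omega(u)-r_\infty
 =2r_\infty^{\frac{2-n}2}\Big(I(u)-I(u_\infty)-\frac\ell nS_n^{\frac n2}\Big).
\ee

\subsection{The surface through a nontrivial critical point}

Let $u_\infty\not\equiv0$. By elliptic regularity and Hopf's lemma,
$u_\infty\approx d$ and $u_\infty$ belongs to
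$C^1_0=\{f\in C^1(\overline\Omega):f|_{\partial\Omega}=0\}$. Let
$\phi_1,\phi_2,\ldots\in C^1_0$ be an orthonormal basis of
$L^2(\Omega,u_\infty^{p-1}dx)$ with
\[
 -\Delta\phi_l=\mu_l\psi_l,\qquad \psi_l:=u_\infty^{p-1}\phi_l,\qquad
 \mu_1\le\mu_2\le\cdots.
\]
Let $L$ be the number of indices with $\mu_l\le p$. Sums over $l$ run
from $1$ to $L$, and $K$ denotes the inverse of the Dirichlet Laplacian
$-\Delta$.

\begin{lem}\label{lem:iso}
Let $X=C^1_0$, or $X=L^q(\Omega)$ with $1<q<\infty$. Then
\[
 \mathcal L(y,c)=\Big(y-K\big(pu_\infty^{p-1}y+\textstyle\sum_lc_l\psi_l\big),\
 \big(\int\psi_ly\big)_{l\le L}\Big)
\]
is an automorphism of $X\times\R^L$.
\end{lem}

\begin{proof}
As $\mathcal L$ is a compact perturbation of the identity, it suffices to
prove injectivity. If $\mathcal L(y,c)=0$, then $y\in C^1_0$ by
regularity. Testing the equation with $\phi_m$ shows that
$(\mu_m-p)\int\psi_my$ equals $c_m$ for $m\le L$ and vanishes for $m>L$.
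Hence $c=0$ and all Fourier coefficients of $y$ vanish.
\end{proof}

\begin{lem}\label{lem:surface}
For some $\rho>0$ there is an analytic map
$z\mapsto(\xi_z,c(z))\in C^1_0\times\R^L$, defined for $z\in\R^L$ with
$|z|\le\rho$, such that $\xi_0=u_\infty$,
$\frac12u_\infty\le\xi_z\le2u_\infty$, and
\be\label{eq:xi}
 I'(\xi_z)=\sum_lc_l(z)\psi_l,\qquad \int\psi_l(\xi_z-u_\infty)=z_l .
\ee
Moreover $\partial_{z_l}\xi_z|_{z=0}=\phi_l$ and, for some
$\gamma\in(0,1)$,
\begin{gather}
 c_l(z)=(\mu_l-p)z_l+O(|z|^2),\label{eq:c}\\
 |I(\xi_z)-I(u_\infty)|\lesssim|c(z)|^{1+\gamma}.\label{eq:Lxi}
\end{gather}
\end{lem}

\begin{proof}
As in Feireisl--Simondon \cite{FS}, we use that
$\|h/u_\infty\|_\infty\lesssim\|h\|_{C^1}$ for $h\in C_0^1$. The binomial
series for $u_\infty^s(1+h/u_\infty)^s$ then shows that
$\xi\mapsto\xi^s$, $s\in\{p,p+1\}$, is analytic from a neighborhood of
$u_\infty$ in $C^1_0$ to $L^\infty(\Omega)$. So the map
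\[
 (\xi,c)\longmapsto\Big(\xi-K\big(\xi^p+\textstyle\sum_lc_l\psi_l\big),\
 \big(\int\psi_l(\xi-u_\infty)\big)_{l\le L}\Big)
\]
is analytic near $(u_\infty,0)$. It vanishes at that point, and its
derivative there is $\mathcal L$. Let $(\xi_z,c(z))$ be the preimage of
$(0,z)$ given by the analytic inverse function theorem. The derivatives
at $z=0$ are read off from $\mathcal L(\phi_l,(\mu_l-p)e_l)=(0,e_l)$.
Finally, \eqref{eq:xi} gives $\nabla_zI(\xi_z)=c(z)$, so \eqref{eq:Lxi}
is \eqref{eq:Loj} for the analytic function $z\mapsto I(\xi_z)$.
\end{proof}

We fix any $\gamma\in(0,1)$ for which \eqref{eq:Lxi} holds. The surface
$\xi_z$ is the one used in \cite{JXZ}, and the admissible exponents are
those of \cite[Lemma 2.3]{JXZ}. Indeed $c_l=I'(\xi_z)\phi_l$, and
$I'(\xi_z)\xi_z=O(|c|)$ implies
$Y_\Omega(\xi_z)^{n/2}=nI(\xi_z)+O(|c|^2)$. When $u_\infty\equiv0$ we set
$L=0$, $\xi_z=0$ and $c=0$.

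\subsection{The surface of bubbles}\label{sec:bubbles}

Given parameters $(z,\alpha_i,a_i,\lambda_i)$, $1\le i\le\ell$, put
$\tau_i=\lambda_i^{(2-n)/2}$, $U_i=U_{a_i,\lambda_i}$, and
\[
 V_0=\xi_z,\qquad V_i=PU_{a_i,\lambda_i},\qquad
 V=\sum_{i=0}^\ell V_i,\qquad \sigma=V_0+\sum_{i=1}^\ell\alpha_iV_i .
\]
In the rest of this section $d(a_i)\ge\delta/2$ and
\be\label{eq:small}
 |z|+\sum_{i=1}^\ell\big(|\alpha_i-1|+\lambda_i^{-1}\big)+\bL<\va ,
\ee
with $\va$ small. All $o$-terms are uniform as $\va\to0$. The maximum
principle, scaling, and the bound $U_i\lesssim\tau_i|x-a_i|^{2-n}$ give,
for $i\ge1$,
\be\label{eq:basic}
 0\le V_i\le U_i\le V_i+C\tau_i\ \text{ in }\R^n,\qquad
 \int_{\R^n}U_i^p+\int_\Omega U_i\lesssim\tau_i .
\ee
Fix $a_0\in\Omega$ and let $\lambda_0=1$, $U_0=U_{a_0,1}$. Then
$V_0\lesssim U_0\approx1$ in $\Omega$ and $\Lambda_{0,i}\approx\tau_i$.

Write $U=U_{0,1}$ and $Z^0=U$. Let $Z^1,\dots,Z^{n+1}$ be the derivatives
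of $U_{a,\lambda}$ with respect to $a^1,\dots,a^n,\lambda$ at $(0,1)$.
Since $\int_{\R^n}U_{a,\lambda}^{p+1}$ is constant,
$\int_{\R^n}U^pZ^m=0$ for $m\ge1$. We quote two facts.
\begin{itemize}
\item[(F1)] (\cite[Proposition B.2]{FG}) Fix $s,t>0$ with $s+t=p+1$. For
small $\Lambda_{i,j}$,
\[
 \int_{\R^n}U_i^sU_j^t\approx
 \begin{cases}\Lambda_{i,j}^{\min\{s,t\}},&s\ne t,\\
 \Lambda_{i,j}^{s}\,|\ln\Lambda_{i,j}|,&s=t.\end{cases}
\]
\item[(F2)] (\cite{Rey,BE}) The solutions $f\in D^{1,2}(\R^n)$ of
$-\Delta f=pU^{p-1}f$ are the linear combinations of
$Z^1,\dots,Z^{n+1}$.
\end{itemize}

The errors will be expressed through the functions
\[
 \omega(t)=\begin{cases}t,&n\le5,\\
 t^{\frac p2}|\ln t|^{\frac{n+2}{2n}},&n\ge6,\end{cases}
 \qquad
 \omega_0(t)=\begin{cases}t^2,&n\le5,\\ t^2|\ln t|^{\frac23},&n=6,\\
 t^p,&n\ge7.\end{cases}
\]
For small arguments both are increasing,
$\omega(C(s+t))\lesssim\omega(s)+\omega(t)$, $\omega(t)^2=o(t)$, and
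$\omega_0(t)\lesssim\omega(t^2)\lesssim t\lesssim\omega(t)$. Define
\[
 \kappa=\begin{cases}\bL,&u_\infty\equiv0,\\ \bL+\tau,&u_\infty>0,\end{cases}
 \qquad \eta=\omega(\kappa)+\omega_0(\tau).
\]
Then
\be\label{eq:eta}
 \eta^2=o(\kappa+\tau^2).
\ee

\subsection{The energy level of a sum}

Introduce the nonnegative quantities
\[
 D=V^p-\sum_{i=0}^\ell V_i^p,\qquad R=\sum_{i=1}^\ell(U_i^p-V_i^p),\qquad
 J=\sum_{0\le i\ne j\le\ell}\int V_i^pV_j .
\]
They satisfy
\be\label{eq:IV}
 I'(V)=I'(\xi_z)+R-D,\qquad
 \int V^{p+1}=\sum_{i=0}^\ell\int V_i^{p+1}+J+\int DV .
\ee

\begin{lem}\label{lem:errors}
We have
\begin{itemize}
\item[\rm(a)] $\|D+R\|_{(p+1)/p}\lesssim\eta$;
\item[\rm(b)] $(p-1)J\le\int DV\lesssim J$, and
$\int RV\le C\tau^2+o(\kappa)$;
\item[\rm(c)] $J\lesssim\kappa\lesssim J+\tau^2$, and
$\int V_i^{p+1}=S_n^{n/2}+O(\tau^2)$ for $i\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
At a point where $V_i$ is the largest of $V_0,\dots,V_\ell$, we have
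$V\lesssim V_i$ and
\be\label{eq:D}
 D\le V^p-V_i^p\lesssim V_i^{p-1}\sum_{j\ne i}V_j .
\ee
Also, by \eqref{eq:basic},
\be\label{eq:R}
 R\lesssim\sum_{i\ge1}\tau_iU_i^{p-1}
 \lesssim\sum_{i\ge1}\tau_iU_i^{p-1}U_0\quad\text{in }\Omega.
\ee

(a) If $s+t=p$, then (F1) gives
$\|U_i^sU_j^t\|_{(p+1)/p}\lesssim\Lambda_{i,j}^{\min\{s,t\}}$, with an
extra factor $|\ln\Lambda_{i,j}|^{\frac{n+2}{2n}}$ when $s=t$. Applied to
\eqref{eq:R}, this yields $\|R\|_{(p+1)/p}\lesssim\omega_0(\tau)$. If
$n\le5$, apply it to \eqref{eq:D} with $(s,t)=(p-1,1)$. If $n\ge6$, then
$p\le2$, so $V_i^{p-1}V_j\le(V_iV_j)^{p/2}$ in \eqref{eq:D}, and we take
$s=t=p/2$. In both cases $\|D\|_{(p+1)/p}\lesssim\omega(\kappa)$.

(b) By convexity, $V^p\ge V_i^p+pV_i^{p-1}(V-V_i)$ everywhere and for
every $i$. Multiplying by $V_i$ and summing, we get
\[
 V^{p+1}\ge\sum_iV_i^{p+1}+p\sum_{i\ne j}V_i^pV_j .
\]
In view of \eqref{eq:IV}, this gives $\int DV\ge(p-1)J$. The bound
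$\int DV\lesssim J$ follows from \eqref{eq:D}. By \eqref{eq:R},
H\"older's inequality and \eqref{eq:basic},
\[
 \int RV\lesssim\tau\sum_{i\ge1}\|U_i\|_p^{p-1}\|V\|_p
 \lesssim\tau^2+\tau^{2-\frac1p}\|V_0\|_p .
\]
The last term is zero if $u_\infty\equiv0$, and is $o(\kappa)$ otherwise.

(c) For $i,j\ge1$, equal or not, \eqref{eq:basic} and Young's inequality
give
\[
 0\le\int_{\R^n}\big(U_i^pU_j-V_i^pV_j\big)
 \lesssim\tau\int_{\R^n}\big(U_i^p+U_j^p\big)\lesssim\tau^2 .
\]
The case $i=j$ is the last assertion. The case $i\ne j$ and (F1) give
$\bL\lesssim J+\tau^2$, and (F1) also gives $J\lesssim\kappa$. If
$u_\infty>0$, then $V_0\gtrsim1$ and $V_i\ge U_i/2$ in
$B_{1/\lambda_i}(a_i)$, so that $\tau_i\lesssim\int V_i^pV_0\le J$.
\end{proof}

\begin{prop}\label{prop:energy}
For small $\va$,
\[
 -C(\kappa+\tau^2)\le I(V)-I(\xi_z)-\frac\ell nS_n^{\frac n2}
 \le-C^{-1}\kappa+C\tau^2 .
\]
\end{prop}

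\begin{proof}
By \eqref{eq:Nehari} and \eqref{eq:IV},
\[
 I(V)-I(\xi_z)=\frac1n\sum_{i\ge1}\int V_i^{p+1}
 +\Big(\frac Jn-\frac1{p+1}\int DV\Big)
 +\frac12\int RV+\frac12I'(\xi_z)(V-\xi_z).
\]
Since $\frac{p-1}{p+1}=\frac2n$, Lemma~\ref{lem:errors}(b) places the
bracket between $-CJ$ and $-J/n$. The last term is
$O(|c(z)|\tau)=o(\kappa)$ by \eqref{eq:xi} and \eqref{eq:basic}. The rest
of Lemma~\ref{lem:errors}(b) and (c) completes the proof.
\end{proof}

\section{Choice of parameters and preliminary estimates}\label{sec:3}

For $0\le u\in H^1_0(\Omega)$, let $\A_u(\delta;\va)$ be the set of
parameters satisfying \eqref{eq:small}, $d(a_i)\ge\delta$ and
$\|u-\sigma\|<\va$. For $i\ge1$ put
\[
 Z_i^0=V_i,\qquad Z_i^m=\lambda_i^{-1}\partial_{a_i^m}V_i\quad(1\le m\le n),
 \qquad Z_i^{n+1}=\lambda_i\partial_{\lambda_i}V_i .
\]
We call $u=\sigma+w$ an \emph{$\va$-decomposition} if its parameters lie
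in $\A_u(\delta/2;\va)$ and
\be\label{eq:orth}
 \int u^{p-1}w\,\partial_{z_l}\xi_z=0,\qquad \int u^{p-1}wZ_i^m=0
 \qquad\text{for all }l,i,m.
\ee

We shall argue with sequences along which $\va\to0$, omitting the index
and passing to subsequences freely. Recall that a bounded sequence in
$L^q$, $1<q<\infty$, that converges a.e.\ also converges weakly. The
rescalings
\[
 T_if(x)=\tau_if(a_i+x/\lambda_i),\qquad 1\le i\le\ell,
\]
preserve the Dirichlet and $L^{p+1}$ norms on $\R^n$. We have
$T_iU_j=U_{b,t}$ with $b=\lambda_i(a_j-a_i)$ and $t=\lambda_j/\lambda_i$.
Along a subsequence, either $(b,t)$ converges in $\R^n\times(0,\infty)$,
or $U_{b,t}\to0$ a.e. The second alternative occurs exactly when
$\Lambda_{i,j}\to0$. Hence, for parameters in $\A_u(\delta/2;\va)$,
$1\le i\le\ell$ and $0\le j\le\ell$,
\be\label{eq:ae}
\begin{aligned}
 T_iV_j&\to\delta_{ij}U,& T_iV&\to U,& T_iu&\to U&&\text{a.e. in }\R^n,\\
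 V_i&\to0,& V&\to u_\infty,& u&\to u_\infty&&\text{a.e. in }\Omega.
\end{aligned}
\ee
In $\Omega$, $Z_i^m$ differs from the same expression formed with $U_i$
by a harmonic function with boundary values $O(\tau_i)$. Therefore
\be\label{eq:Z}
 T_iZ_i^m\to Z^m\quad\text{in }L^{p+1}(\R^n).
\ee

The next lemma shows that $\va$-decompositions exist. Let $\mathcal P$ be
the set of all parameters with $|z|\le\rho$, $\frac12\le\alpha_i\le2$,
$a_i\in\Omega$ and $\lambda_i>0$. On $\mathcal P$ define
$\Phi=\int u^{p-1}(u-\sigma)^2$.

\begin{lem}\label{lem:select}
For each $\va_0>0$ there is $\va_1>0$ with the following property. If
$\bar\pi\in\A_u(\delta;\va_1)$, then the set
$\{\pi\in\mathcal P:\Phi(\pi)\le\Phi(\bar\pi)\}$ is contained in
$\A_u(\delta/2;\va_0)$. Moreover $\Phi$ attains its minimum on
$\mathcal P$, and each minimizer gives an $\va_0$-decomposition.
\end{lem}

\begin{proof}
Let $\va_1\to0$, take points $\pi$ of the sublevel set, and mark with a
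bar the objects attached to $\bar\pi$. Since
$\Phi(\pi)\le\Phi(\bar\pi)\to0$ and $\bar T_iu\to U>0$ a.e., we get
$\bar T_i\sigma\to U$ a.e. So for each $i$ there is a $j\ge1$ such that
the parameters of $\bar T_iU_j$ converge. The same $j$ cannot serve two
values of $i$, because $\bar{\bL}\to0$. There are only $\ell$ bubbles, so
after relabeling $j=i$, and no other $j$ serves $i$. The limit parameters
then satisfy $\alpha U_{b,t}=U$, which forces $(\alpha,b,t)=(1,0,1)$. If
$u_\infty>0$, we obtain in the same way $\sigma\to u_\infty$ a.e., hence
$\xi_z\to u_\infty$ a.e., and $z\to0$ by \eqref{eq:xi}. Thus, up to
relabeling and uniformly on the sublevel set,
\[
 |z|+\sum_i\Big(|\alpha_i-1|+\Big|\ln\frac{\lambda_i}{\bar\lambda_i}\Big|
 +\bar\lambda_i|a_i-\bar a_i|\Big)\to0 .
\]
This implies $\bL\to0$. It also implies $\|\sigma-\bar\sigma\|\to0$,
since $P$ is the orthogonal projection of $D^{1,2}(\R^n)$ onto
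$H^1_0(\Omega)$. So for small $\va_1$ the sublevel set lies in
$\A_u(\delta/2;\va_0)$ and in a compact subset of the interior of
$\mathcal P$. The minimum is therefore attained, and $\nabla\Phi=0$ is
\eqref{eq:orth}.
\end{proof}

The decomposition of \cite{JXZ} satisfies \eqref{eq:orth} and minimizes
$\Phi$ over a subset of $\mathcal P$ containing $\bar\pi$. By the lemma,
it is an $\va_0$-decomposition. Our estimates hold for every
$\va_0$-decomposition, so uniqueness of the minimizer plays no role.

\subsection{A first bound for the remainder and the amplitudes}

From now on $u=\sigma+w$ is an $\va$-decomposition, $c=c(z)$, and
\[
 \beta_i=\alpha_i-1,\qquad v=u-V=w+\sum_{i\ge1}\beta_iV_i .
\]
Since $I'$ is Lipschitz on bounded sets, \eqref{eq:IV} and
Lemma~\ref{lem:errors}(a) show that $g=o(1)$.

\begin{prop}\label{prop:linear}
For small $\va$, $\ \|v\|+\|w\|+|\beta|\lesssim g+\eta$.
\end{prop}

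\begin{proof}
Let $A=p\int_0^1(V+tv)^{p-1}dt$, so that $u^p-V^p=Av$. By \eqref{eq:xi}
and \eqref{eq:IV},
\be\label{eq:v}
 -\Delta v-Av+\sum_lc_l\psi_l=I'(u)-R+D .
\ee
The right side is $O(g+\eta)$ in $H^{-1}$. It suffices to bound
$M=\|w\|+|\beta|+|c|$. If the bound fails, there is a sequence with
$\va\to0$ and $(g+\eta)/M\to0$. Let a hat denote division by $M$. We may
assume that $\hat\beta\to\beta^*$ and $\hat c\to c^*$, and that
$T_i\hat w\to W_i$ and $\hat w\to W_0$ weakly in $D^{1,2}(\R^n)$ and a.e.

Fix $i\ge1$. By \eqref{eq:ae}, $T_i\hat v\to W_i+\beta^*_iU$ weakly and
a.e. Divide \eqref{eq:v} by $M$ and test with $T_i^{-1}\varphi$, where
$\varphi\in C_c^\infty(\R^n)$. The terms with $\psi_l$ tend to zero,
because $\|T_i^{-1}\varphi\|_1\to0$. The rescaling of $A\hat v$ is
bounded in $L^{(p+1)/p}$ and tends a.e.\ to $pU^{p-1}(W_i+\beta_i^*U)$.
So $W_i+\beta_i^*U$ solves the equation in (F2), and it is a combination
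of $Z^1,\dots,Z^{n+1}$. Likewise
$(T_iu)^{p-1}T_i\hat w\rightharpoonup U^{p-1}W_i$ in $L^{(p+1)/p}$. By
\eqref{eq:orth} and \eqref{eq:Z}, $W_i$ is then orthogonal to
$Z^0,\dots,Z^{n+1}$ in $L^2(U^{p-1}dx)$. As $U=Z^0$ is orthogonal to the
other $Z^m$, we conclude that $W_i=0$ and $\beta^*_i=0$.

If $u_\infty>0$, the same passage to the limit without rescaling gives
$\hat v\rightharpoonup W_0$ and $\mathcal L(W_0,-c^*)=0$. So $W_0=0$ and
$c^*=0$ by Lemma~\ref{lem:iso}.

Thus $\hat\beta\to0$ and $\hat c\to0$, which forces $\|\hat v\|\to1$.
Testing \eqref{eq:v} with $v/M^2$, we find
\[
 1+o(1)=\int A\hat v^2\lesssim\int|v|^{p-1}\hat v^2+\int V_0^{p-1}\hat v^2
 +\sum_{i\ge1}\int_{\R^n}U^{p-1}(T_i\hat v)^2 .
\]
The first term on the right is $O(\|v\|^{p-1})=o(1)$. The others tend to
zero because $(T_i\hat v)^2$, and $\hat v^2$ when $u_\infty>0$, converge
weakly to zero in $L^{n/(n-2)}$, while $U^{p-1}\in L^{n/2}$. This is a
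contradiction.
\end{proof}

\subsection{The gradient on the regular surface}

The interactions between bubbles are almost invisible in a subcritical
norm. This gives a bound for $c$ that does not involve $\bL$.

\begin{prop}\label{prop:c}
Let $u_\infty>0$ and fix $\theta\in(0,1)$. For small $\va$,
$\ |c|\lesssim g+\tau^\theta$.
\end{prop}

\begin{proof}
Put
\[
 q=\frac{p+1}{1+\theta}\in\Big(\frac n{n-2},\,p+1\Big),\qquad
 \frac1s=\frac1q+\frac2n<1 .
\]
Then $K$ maps both $L^s$ and $H^{-1}$ boundedly into $L^q$, and
$\|U_i\|_q\lesssim\tau_i^\theta$ by scaling. So $y=u-\xi_z$ satisfies
$\|y-w\|_q\lesssim\tau^\theta$. Define
\[
 b_0=p\int_0^1\big((\xi_z+ty)^{p-1}-u_\infty^{p-1}\big)dt,\qquad
 b_l=\psi_l-u^{p-1}\partial_{z_l}\xi_z\quad(1\le l\le L).
\]
By \eqref{eq:xi} and \eqref{eq:orth},
\[
 -\Delta y-pu_\infty^{p-1}y+\sum_lc_l\psi_l=I'(u)+b_0y,\qquad
 \int\psi_ly=\int\psi_l(y-w)+\int b_lw .
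\]
Lemma~\ref{lem:iso}, applied to $(y,-c)$ with $X=L^q$, gives
\be\label{eq:yq}
 \|y\|_q+|c|\le C_1\Big(g+\tau^\theta+\|b_0y\|_s+\sum_l\|b_lw\|_s\Big).
\ee

Let $E=\Omega\cap\bigcup_{i\ge1}B_{N/\lambda_i}(a_i)$. Then
\[
 \|u-u_\infty\|_{L^{p+1}(\Omega\setminus E)}
 \le o(1)+2\ell\,\|U\|_{L^{p+1}(\R^n\setminus B_N)} .
\]
The map $f\mapsto|f|^{p-1}$ is continuous from $L^{p+1}$ to $L^{n/2}$,
and $\xi_z\to u_\infty$, $\partial_{z_l}\xi_z\to\phi_l$ uniformly. Given
$\nu>0$, we can therefore fix $N$ so that, for small $\va$, each
$b\in\{b_0,\dots,b_L\}$ has $\|b\|_{L^{n/2}(\Omega\setminus E)}\le\nu$.
Also $\|b\|_{n/2}\le C$ and $|E|^{1/(p+1)}\le C_N\tau$. For $f=y$ or
$f=w$, both of which are bounded in $L^{p+1}$, H\"older's inequality
gives
\[
 \|bf\|_s\le\nu\|f\|_q+C|E|^{\frac\theta{p+1}}\|f\|_{p+1}
 \le\nu\|y\|_q+C_N\tau^\theta .
\]
Choose $\nu$ with $C_1(L+1)\nu\le1$ and absorb $\|y\|_q$ in
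\eqref{eq:yq}.
\end{proof}

\section{Projection estimates and the gradient inequality}\label{sec:4}

When $u_\infty>0$, write $z=(z',z'')$, where $z'$ collects the $z_l$ with
$\mu_l<p$ and $z''$ those with $\mu_l=p$.

\begin{thm}\label{thm:main}
There are $\va_0,C>0$, depending only on
$n,\Omega,u_\infty,\ell,\delta$ and $\gamma$, such that the following
holds for every normalized $u$ and every $\va_0$-decomposition
$u=\sigma+w$.
\begin{itemize}
\item[\rm(i)] \textbf{Amplitudes.}
\[
 \sum_{i=1}^\ell|\alpha_i-1|\le C
 \begin{cases}g+\tau^2+\bL,&u_\infty\equiv0,\\ g+\tau+\bL,&u_\infty>0.\end{cases}
\]
If $Y_\Omega(u)\ge r_\infty$, these bounds improve to $C(g+\tau^2)$ and
$Cg$, respectively.

\item[\rm(ii)] \textbf{Remainder.}
\[
 \|w\|\le C
 \begin{cases}g+\omega_0(\tau)+\omega(\bL),&u_\infty\equiv0,\\
 g+\omega(\tau)+\omega(\bL),&u_\infty>0.\end{cases}
\]
If $Y_\Omega(u)\ge r_\infty$, then
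\[
 \|w\|\le C
 \begin{cases}g+\omega(\tau^2),&u_\infty\equiv0,\\
 g+\omega(g^{1+\gamma}),&u_\infty>0.\end{cases}
\]

\item[\rm(iii)] \textbf{Regular parameters.} If $u_\infty>0$, then
\[
 |z'|^2\le C\big(|z''|^4+g^2+\tau^{1+\gamma}\big).
\]
If also $Y_\Omega(u)\ge r_\infty$, then
$|z'|^2\le C(|z''|^4+g^{1+\gamma})$.
\end{itemize}
\end{thm}

To recover \cite[Theorem 4.1]{JXZ}, use Lemma~\ref{lem:select} and
$g\lesssim\mathfrak G(u)$; the hypotheses made there imply that
$\mathfrak G(u)$ is small. Note that $|z''|^4=o(|z''|^2)$,
$\tau^2\approx\sum_i\lambda_i^{2-n}$ and
$\omega(\bL)\approx\sum_{i\ne j}\omega(\Lambda_{i,j})$. For $n\ge6$,
\[
 \omega(\tau)\approx\sum_i\lambda_i^{-\frac{n+2}4}(\ln\lambda_i)^{\frac{n+2}{2n}},
 \qquad
 \omega(\tau^2)\approx\sum_i\lambda_i^{-\frac{n+2}2}(\ln\lambda_i)^{\frac{n+2}{2n}}.
\]
Finally, $\omega_0(\tau)\approx\sum_i\lambda_i^{-4}(\ln\lambda_i)^{2/3}$
for $n=6$, and $\omega_0(\tau)\approx\sum_i\lambda_i^{-(n+2)/2}$ for
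$n\ge7$.

\begin{proof}
Fix $\theta<1$ with $\theta(1+\gamma)>1$ and $2\theta\ge1+\gamma$. By
Proposition~\ref{prop:linear} and \eqref{eq:eta},
\be\label{eq:v2}
 \|v\|^2+\|w\|^2+\eta^2\le Cg^2+o(\kappa+\tau^2).
\ee

\medskip\noindent\textbf{Step 1. The remainder and the regular parameters.}
The first assertion of (ii) is Proposition~\ref{prop:linear}. By
\eqref{eq:c}, $|z'|\lesssim|c|+|z'|^2+|z''|^2$. Absorbing $|z'|^2$ and
using Proposition~\ref{prop:c}, we get
$|z'|\lesssim|z''|^2+g+\tau^\theta$. This gives the first assertion of
(iii).

\medskip\noindent\textbf{Step 2. The amplitudes.}
For $j\ge1$, since $-\Delta V_j=U_j^p$,
\be\label{eq:test}
 I'(u)V_j=\int\big(U_j^p-V^{p-1}V_j\big)u-\int V_j\,u\,\big(u^{p-1}-V^{p-1}\big).
\ee
The left side is $O(g)$. The functions $(V^{p-1}-V_i^{p-1})V_i$,
$0\le i\le\ell$, are nonnegative and add up to $D$. Hence
$|U_j^p-V^{p-1}V_j|\le R+D$. By Lemma~\ref{lem:errors}, the first
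integral in \eqref{eq:test} is bounded in absolute value by
\[
 \int(R+D)(V+|v|)\lesssim\kappa+\tau^2+\eta\|v\| .
\]
For the second integral we use, for $s,t\ge0$ not both zero,
\[
 \big|s(s^{p-1}-t^{p-1})-(p-1)s^{p-1}(s-t)\big|\lesssim(s+t)^{p-2}(s-t)^2 .
\]
Indeed, by homogeneity we may assume $s+t=1$. The expression inside the
absolute value is then bounded, smooth near $s=t$, and vanishes there to
second order. Since $V_j\le u+V$ and
$\int(u+V)^{p-1}v^2\lesssim\|v\|^2$, the second integral equals
$(p-1)\int u^{p-1}V_jv+O(\|v\|^2)$. By \eqref{eq:orth}, $w$ does not
contribute to $\int u^{p-1}V_jv$. With \eqref{eq:v2}, we arrive at
\[
 \sum_{i=1}^\ell\beta_i\int u^{p-1}V_iV_j=O(g+\kappa+\tau^2),
 \qquad 1\le j\le\ell .
\]
After rescaling by $T_j$, \eqref{eq:ae} and \eqref{eq:Z} show that
$\int u^{p-1}V_iV_j=S_n^{n/2}\delta_{ij}+o(1)$. Therefore
$|\beta|\lesssim g+\kappa+\tau^2$, which is the first assertion of (i).

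\medskip\noindent\textbf{Step 3. The energy.}
The second derivative of $I$ is bounded on bounded subsets of
$H_0^1(\Omega)$. Taylor's formula at $u$ and \eqref{eq:v2} give
\[
 |I(u)-I(V)|\le g\|v\|+C\|v\|^2\le Cg^2+o(\kappa+\tau^2).
\]
If $u_\infty>0$, then $\tau^2=o(\kappa)$, and \eqref{eq:Lxi} with
Proposition~\ref{prop:c} gives
\[
 |I(\xi_z)-I(u_\infty)|\le Cg^{1+\gamma}+C\tau^{\theta(1+\gamma)}
 =Cg^{1+\gamma}+o(\kappa).
\]
Set $\mathcal E=g^2+\tau^2$ if $u_\infty\equiv0$, and
$\mathcal E=g^{1+\gamma}$ if $u_\infty>0$. Combining these estimates with
Proposition~\ref{prop:energy} and \eqref{eq:YI}, we obtain
\be\label{eq:master}
 -C(\mathcal E+\kappa)\le Y_\Omega(u)-r_\infty\le C\mathcal E-C^{-1}\kappa .
\ee

\medskip\noindent\textbf{Step 4. The case $Y_\Omega(u)\ge r_\infty$.}
Now \eqref{eq:master} gives $\kappa\lesssim\mathcal E$. If
$u_\infty\equiv0$, this says $\bL\lesssim g^2+\tau^2$, and so
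$\omega(\bL)+\omega_0(\tau)\lesssim g+\omega(\tau^2)$. If $u_\infty>0$,
it says $\tau+\bL\lesssim g^{1+\gamma}$, and so
$\omega(\tau)+\omega(\bL)\lesssim\omega(g^{1+\gamma})$. Inserting these
bounds in the first assertions of (i), (ii) and (iii) proves the
remaining ones.
\end{proof}

\section{Consequences for the energy gap}\label{sec:5}

Let $\va_0$ be as in Theorem~\ref{thm:main}, and let $\va_1$ be given by
Lemma~\ref{lem:select}. Throughout this section $u$ is normalized,
$\A_u(\delta;\va_1)\ne\emptyset$, and $u=\sigma+w$ is any
$\va_0$-decomposition. At least one exists by Lemma~\ref{lem:select}.

\subsection{Bubbles alone}

\begin{thm}\label{thm:gap0}
If $u_\infty\equiv0$, then \eqref{eq:gap0} holds. If also
$Y_\Omega(u)\ge r_\infty$, then $\bL+\|w\|^2\le C(g^2+\tau^2)$.
\end{thm}

\begin{proof}
Apply \eqref{eq:master} with $\kappa=\bL$ and $\mathcal E=g^2+\tau^2$.
When $Y_\Omega(u)\ge r_\infty$ it gives $\kappa\lesssim\mathcal E$, and
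\eqref{eq:v2} then bounds $\|w\|^2$.
\end{proof}

\subsection{Bubbles and a regular component}

\begin{thm}\label{thm:gap1}
If $u_\infty>0$, then \eqref{eq:gap1} holds. If also
$Y_\Omega(u)\ge r_\infty$, then $\tau+\bL+\|w\|^2\le Cg^{1+\gamma}$.
\end{thm}

\begin{proof}
Argue in the same way, with $\kappa=\tau+\bL$ and
$\mathcal E=g^{1+\gamma}$.
\end{proof}

Since $g^{1+\gamma}\lesssim\mathfrak G(u)$ and $t\lesssim\omega(t)$,
\eqref{eq:gap1} implies the lower bound
\[
 Y_\Omega(u)-r_\infty\ge-C\big(\mathfrak G(u)+\omega(\tau)+\omega(\bL)\big)
\]
stated in \cite[Theorem 5.3]{JXZ}.

\end{document}
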